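\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[A short proof of almost sure well-posedness for cubic NLS]
{A short proof of almost sure well-posedness for the cubic nonlinear
Schr\"odinger equation on $\T^d$, $d\geq 3$, below the critical regularity}
\author{Claude}
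\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yue's almost sure local well-posedness theorem for the
cubic nonlinear Schr\"odinger equation on $\T^d$, $d\geq3$, in a larger range of
exponents. Probability is used only to bound the Fourier coefficients and the
supremum of the linear solution. The gain of regularity comes from a
deterministic bilinear estimate in a negative Sobolev space, which is proved by
counting lattice points on lines and circles.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$, and give $\T^d=(\R/2\pi\Z)^d$ its normalized Lebesgue measure. This
paper concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
iu_t+\Delta u=\rho|u|^2u,\qquad \rho=\pm1,\qquad x\in\T^d,\\
u(0)=\phi^\omega,
\end{cases}
\end{equation}
with the random initial data
\begin{equation}\label{data}
\phi^\omega(x)=\sum_{n\in\Z^d}\frac{g_n(\omega)}{\langle n\rangle^{d-1-\alpha}}
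e^{in\cdot x},\qquad \langle n\rangle=\sqrt{1+|n|^2}.
\end{equation}
Here $\alpha\geq0$, and the $g_n$ are independent, identically distributed,
centered complex Gaussians on a probability space $(\Omega,A,\PP)$. The scaling
critical exponent of \eqref{NLS} is $s_c=\frac d2-1$. Almost surely $\phi^\omega$
lies in $H^\sigma$ exactly when $\sigma<s_c-\alpha$, so the data are
super-critical.

The deterministic theory on tori begins with Bourgain \cite{B93}, and reaches the
critical regularity through the atomic spaces used by Herr--Tataru--Tzvetkov
\cite{HTT1,HTT2}; see also Killip--Vi\c{s}an \cite{KV} and Kwak--Kwon \cite{KK}.
For rougher random data, Bourgain \cite{B94,B96} initiated the probabilistic
theory, and in \cite{B96} he constructed the solution as the linear evolution
plus a smoother remainder. Burq--Tzvetkov \cite{BT} developed this approach for
wave equations, and Nahmod--Staffilani \cite{NS} carried it out for the quintic
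NLS on $\T^3$ after a gauge transform. Yue \cite{Yue} treated
\eqref{NLS}--\eqref{data}. His proof separates eight types of interaction, and
uses Wiener chaos bounds, a random matrix estimate and a time-localized transfer
principle.

Later Deng--Nahmod--Yue \cite{DNY} reached much rougher data, with a different
description of the solution, by their theory of random tensors. Their tensor
estimate was used by Oh--Wang \cite{OW} to streamline \cite{B96}, and by
Eceizabarrena--Merino \cite{EM} for the quintic NLS on $\T^2$. Recently Luo
\cite{Luo} treated general power nonlinearities on $\T^d$, for sufficiently small
$\alpha$ and with a small gain over $s_c$.

Our purpose is to give a short proof of the main theorem of \cite{Yue}. Write
$S(t)=e^{it\Delta}$. By a solution on an interval $I$ we mean a function in
$L^\infty(I;L^3(\T^d))$ whose Fourier coefficients satisfy Duhamel's formula at
every $t\in I$. The gauge transform is
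\[
\G u(t)=\exp\Big(2i\rho\int_0^t\|u(t')\|_{L^2}^2\,dt'\Big)u(t),
\]
and the atomic space $X^s$ is recalled in Definition \ref{def:XY}.

\begin{thm}[Main Theorem]\label{main}
Let $d\geq3$, $\alpha\geq0$ and
\begin{equation}\label{range}
s_c\leq s<\frac d{d-1}(s_c-\alpha).
\end{equation}
There are $\delta_0,r>0$, depending on $d,s,\alpha$, with the following property.
For each $0<\delta<\delta_0$ there is an event $\Omega_\delta$ with
$\PP(\Omega_\delta^c)<e^{-1/\delta^r}$ such that, for $\omega\in\Omega_\delta$,
the problem \eqref{NLS} has exactly one solution $u$ on $[0,\delta]$ with
\[
\G u\in S(t)\phi^\omega+X^s([0,\delta]).
\]
\end{thm}

\begin{remark}
This is the class denoted by $S(t)\phi^\omega+X^s([0,\delta])_{\rm dist}$ in
\cite{Yue}, where functions are compared after the gauge transform. The main
theorem there assumes $0\leq\alpha<s_r(d)$ and $s_c\leq s<s_c+s_r(d)-\alpha$,
with $s_r(3)=\frac17$, $s_r(4)=\frac4{19}$ and $s_r(d)=\frac14$ for $d\geq5$. In
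each case $s_r(d)<\frac12-\frac1d=s_c/d$. Hence $s_c-\alpha>(d-1)s_r(d)$, and
\[
s_c+s_r(d)-\alpha<\frac d{d-1}(s_c-\alpha).
\]
So Theorem \ref{main} contains that theorem, including the endpoint $s=s_c$. It
allows every $\alpha<\frac12-\frac1d$.
\end{remark}

The Fourier coefficients of a solution are Lipschitz in time, and so is the phase
in $\G$. By the product rule, $u$ solves \eqref{NLS} if and only if $v=\G u$
solves
\begin{equation}\label{GNLS}
iv_t+\Delta v=\rho\,\N(v),\qquad v(0)=\phi^\omega,\qquad
\N(v):=|v|^2v-2v\int_{\T^d}|v|^2\,dx.
\end{equation}
Since $|\G u|=|u|$, the transform is inverted by changing the sign of $\rho$. Put
\[
z=S(t)\phi^\omega,\qquad \I F(t)=\int_0^tS(t-t')F(t')\,dt'.
\]
Then $v=z+w$ solves \eqref{GNLS} if and only if
\begin{equation}\label{fixed}
w=-i\rho\,\I\N(z+w).
\end{equation}
Thus Theorem \ref{main} follows from the next statement.

\begin{thm}\label{remainder}
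Under the hypotheses of Theorem \ref{main}, there are $\delta_0$, $r$ and
$\Omega_\delta$ as in that theorem such that, for $\omega\in\Omega_\delta$, the
function $z$ is bounded and \eqref{fixed} has a solution
$w\in X^s([0,\delta])\cap C([0,\delta];H^s)$. It is the only solution in
$X^{s_c}([0,\delta])$.
\end{thm}

The terms that must gain derivatives are those in which a dyadic block $z_N$ of
$z$ meets two factors of lower frequency. After testing against a function $y$,
we pair $z_N$ with $y$, and the other two factors with each other. For
$\sigma<s_c-\alpha$ the second product belongs to $L^2_tH^\sigma_x$, whether its
factors are random or not. Lemma \ref{smoothing} shows that the first product,
without the mean removed by the gauge, is $O(N^{-\sigma d/(d-1)+\epsilon})$ in
the dual space. Every interaction with $z_N$ as its highest frequency is handled
in this one step. No multilinear Gaussian, random matrix or random tensor
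estimate is needed.

The closest earlier argument is Luo's \cite{Luo}, which builds on \cite{KK}. He
splits the increment of the nonlinearity into a mean-free term, a conjugate term
and a scalar term, and keeps the low-frequency coefficient whole. He counts high
frequencies for a fixed nonzero frequency of that coefficient, and he contracts
at the level of $L^2$. We do all of this too; contraction in a weaker metric goes
back to Kato \cite{Kato}. The difference is Lemma \ref{smoothing}. It takes the
place of the two randomized bilinear estimates of \cite{Luo}, which use
Galilean-type transforms, space-time Besov regularity of the coefficient and
large deviations. It also yields the explicit range \eqref{range}. Apart from
textbook facts, we quote only the Strichartz estimate and the basic properties of
the atomic spaces.

\subsection*{Outline of the paper}
Section 2 contains all the probability, and Section 3 recalls the function
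spaces. In Section 4 we prove two bilinear estimates. We apply them to the
nonlinearity in Section 5, and prove Theorem \ref{remainder} in Section 6.

\section{Probabilistic setting}

Until the last paragraph of the paper we assume $s>s_c$. Note that \eqref{range}
gives $s-s_c<\frac12$. It also allows us to fix $\sigma$ and $\gamma$ with
\begin{equation}\label{param}
0<\sigma<s_c-\alpha,\qquad s<\gamma<\frac d{d-1}\,\sigma.
\end{equation}
Implicit constants may depend on these parameters, but never on $\omega$ or on
the time interval.

For $L\geq1$, let $P_{\leq L}$ be the Fourier projection onto $\{|n|\leq L\}$.
Set $P_{\leq L}=0$ for $L<1$, and $P_{>L}=1-P_{\leq L}$. The letters $K,M,N$
denote powers of two, and sums over them run over $1,2,4,\dots$. We write
$P_N=P_{\leq N}-P_{\leq N/2}$ and $f_N=P_Nf$. The projection onto a set
$Q\subset\Z^d$ is $P_Q$, and $\Pi f=f-\int_{\T^d}f\,dx$.

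The data will enter only through the random variable
\begin{equation}\label{R}
R=1+\sup_{n}\,\langle n\rangle^{\sigma+\frac d2}|\widehat{\phi^\omega}(n)|
+\sum_NN^\sigma\|z_N\|_{L^\infty(\R\times\T^d)}.
\end{equation}
In particular,
\begin{equation}\label{Rbounds}
\|\phi^\omega\|_{H^\sigma}\lesssim R,\qquad
\|P_{\leq M}z\|_{L^\infty(\R\times\T^d)}\leq R\quad(M\leq\infty).
\end{equation}
The following bound is standard; compare \cite{BT,CLS}.

\begin{lem}\label{tail}
There is $c>0$ such that $\PP(R>\lambda)\leq e^{-c\lambda^2}$ for all large
$\lambda$.
\end{lem}

\begin{proof}
Let $\eta=s_c-\alpha-\sigma>0$ and $q\geq\max\{2,2(d+2)/\eta\}$. A centered
Gaussian $g$ satisfies $\|g\|_{L^q(\Omega)}\lesssim\sqrt q\,\|g\|_{L^2(\Omega)}$.
The supremum in \eqref{R} equals $\sup_n\langle n\rangle^{-\eta}|g_n|$. Bounding
it by the $\ell^q$ norm shows that its $L^q(\Omega)$ norm is $O(\sqrt q)$.

Next, $z_N$ is a trigonometric polynomial of degree at most $N^2$ in $t$ and at
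most $N$ in each $x_j$. Each value $z_N(t,x)$ is a centered Gaussian of variance
$O(N^{-2(s_c-\alpha)})$. Bernstein's inequality on $\T^{1+d}$ and Fubini's
theorem give
\[
N^\sigma\big\|\|z_N\|_{L^\infty}\big\|_{L^q(\Omega)}
\lesssim N^{\sigma+\frac{d+2}q}\|z_N\|_{L^q(\Omega\times\T^{1+d})}
\lesssim\sqrt q\,N^{-\eta/2}.
\]
Hence $\|R\|_{L^q(\Omega)}\leq C\sqrt q$, with $C$ independent of $q$. Apply
Chebyshev's inequality with $q=(\lambda/eC)^2$.
\end{proof}

From now on $\omega$ is fixed, with $R<\infty$.

\section{Function spaces}

We recall the spaces of \cite{HHK,HTT1}. Let $H$ be a Hilbert space. A
$U^p$-atom is a step function $\sum_{j=1}^\ell\mathbf 1_{[t_{j-1},t_j)}f_j$, where
$-\infty<t_0<\dots<t_\ell\leq\infty$ and $\sum_j\|f_j\|_H^p=1$. The space $U^p$
consists of the $\ell^1$ combinations of atoms, with the atomic norm. The space
$V^2$ consists of the right-continuous functions $f:\R\to H$ which tend to $0$ at
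$-\infty$ and for which
\[
\|f\|_{V^2}^2=\sup_{t_0<\dots<t_\ell\leq\infty}\sum_j\|f(t_j)-f(t_{j-1})\|_H^2
<\infty,\qquad f(\infty):=0.
\]
Below, $J$ is always a closed subinterval of $[0,1]$, and $U^p(J)$, $V^2(J)$
carry the restriction norms.

\begin{definition}\label{def:XY}
For $\nu\in\R$, the Banach spaces $X^\nu(J)$ and $Y^\nu(J)$ have the norms
\begin{align*}
\|u\|_{X^\nu(J)}^2&=\sum_n\langle n\rangle^{2\nu}
\|e^{it|n|^2}\widehat{u(t)}(n)\|_{U^2(J)}^2,\\
\|u\|_{Y^\nu(J)}^2&=\sum_n\langle n\rangle^{2\nu}
\|e^{it|n|^2}\widehat{u(t)}(n)\|_{V^2(J)}^2.
\end{align*}
\end{definition}

These are the restriction norms of the corresponding spaces on $\R$, because
extensions can be chosen one Fourier mode at a time. Their squares are additive
over disjoint sets of frequencies, and $P_{\leq L}u\to u$ in both spaces. By
\cite[Section 2]{HTT1},
\begin{equation}\label{embed}
\|u\|_{L^\infty(J;H^\nu)}\lesssim\|u\|_{Y^\nu(J)}\lesssim\|u\|_{X^\nu(J)},\qquad
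\|S(t)f\|_{Y^\nu(J)}\lesssim\|f\|_{H^\nu}.
\end{equation}
As $H^{s_c}\subset L^d\subset L^3$, it follows that
$z+X^{s_c}(J)\subset L^\infty(J;L^3)$. We need two further standard facts.

\begin{prop}[Transfer principle \cite{HHK,HTT1}]\label{transfer}
Let $2<p<\infty$, and let $T(t)$ be a continuous family of bounded linear
operators from $L^2(\T^d)$ to a Banach space $E$. If
$\|T(t)S(t)f\|_{L^p(J;E)}\leq B\|f\|_{L^2}$ for all $f$, then
\[
\|T(t)y(t)\|_{L^p(J;E)}\lesssim_pB\|y\|_{Y^0(J)}.
\]
\end{prop}

\begin{proof}
If $S(-t)y(t)$ is an $L^2$-valued $U^p$-atom, the $p$-th power of the left side
is at most $\sum_jB^p\|f_j\|_{L^2}^p=B^p$. Now use the embedding
$\|S(-t)y(t)\|_{U^p(J)}\lesssim_p\|y\|_{Y^0(J)}$ of \cite[Section 2]{HTT1}.
\end{proof}

\begin{prop}[Duality, Proposition 2.11 in \cite{HTT1}]\label{dual}
Let $J=[t_0,t_1]$ and $F\in L^1(J\times\T^d)$, and set
$\I_JF(t)=\int_{t_0}^tS(t-t')F(t')\,dt'$. Then
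\[
\|\I_JF\|_{X^0(J)}\lesssim\sup_y\Big|\int_J\int_{\T^d}F\,\overline y\,dx\,dt\Big|,
\]
where $y$ has finitely many spatial Fourier modes and $\|y\|_{Y^0(J)}\leq1$.
\end{prop}

In \cite{HTT1} this is stated for $F\in L^1(J;L^2)$. The form above follows by
applying it to $P_{\leq L}F$ and letting $L\to\infty$.

\section{Auxiliary lemmata}

\subsection{Multiplication in $L^2$}
The Strichartz estimate is due to Bourgain \cite{B93} and Bourgain--Demeter
\cite{BD}. For the form below, see \cite[Theorem 1.1 and Section 1.1]{KV}.

\begin{prop}[Strichartz estimate]\label{strichartz}
If $\frac{2(d+2)}d<p<\infty$ and $Q\subset\Z^d$ lies in a cube of side $M\geq1$,
then
\[
\|P_Qy\|_{L^p(J\times\T^d)}\lesssim M^{\frac d2-\frac{d+2}p}\|P_Qy\|_{Y^0(J)}.
\]
\end{prop}

For a function $a$ on $J\times\T^d$, define the seminorm
\[
\m_J(a)=\sup\big\{\|ay\|_{L^2(J\times\T^d)}:\|y\|_{Y^0(J)}\leq1\big\}.
\]
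It depends only on $|a|$. By \eqref{embed}, and by testing with a constant $y$,
\begin{equation}\label{mtrivial}
\|a\|_{L^2(J\times\T^d)}\lesssim\m_J(a)\lesssim|J|^{\frac12}\|a\|_{L^\infty(J\times\T^d)}.
\end{equation}
The next lemma is a form of the critical bilinear estimate of \cite{HTT2}. We
prove it with cubes and unequal H\"older exponents, in the manner of \cite{KV}.

\begin{lem}\label{bilinear}
We have $\m_J(w)\lesssim\|w\|_{Y^{s_c}(J)}$. Consequently, for $M\leq\infty$ and
$L\geq1$,
\begin{equation}\label{msmall}
\m_J(P_{\leq M}z+w)\lesssim|J|^{\frac12}\big(R+L\|w\|_{Y^{s_c}(J)}\big)
+\|P_{>L}w\|_{Y^{s_c}(J)}.
\end{equation}
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $w$ and $y$ have finitely many modes. Then
\[
\|wy\|_{L^2(J\times\T^d)}^2\leq2\sum_{K\leq N}
\Big|\int_J\int_{\T^d}w_N\overline{w_K}\,y\overline y\,dx\,dt\Big|.
\]
Fix $K\leq N$ and partition $\Z^d$ into cubes of side $N$. The product
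$P_Qy\,\overline{P_{Q'}y}$ contributes only if $\operatorname{dist}(Q,Q')\leq2N$,
which leaves $O(1)$ cubes $Q'$ for each $Q$. Let
\[
p=\frac{12(d+2)}{4d+5},\qquad q=\frac{4(d+2)}3,\qquad\text{so that}\quad
\frac3p+\frac1q=1.
\]
Both exponents exceed $\frac{2(d+2)}d$, since $d\geq3$. Moreover
$3(\frac d2-\frac{d+2}p)=s_c-\frac14$ and $\frac d2-\frac{d+2}q=s_c+\frac14$.
Place $w_K$ in $L^q$ and the other three factors in $L^p$. By Proposition
\ref{strichartz} and Cauchy--Schwarz in $Q$, the integral is
\[
\lesssim(K/N)^{\frac14}\|w_N\|_{Y^{s_c}(J)}\|w_K\|_{Y^{s_c}(J)}\|y\|_{Y^0(J)}^2.
\]
Schur's test proves the first claim. To obtain \eqref{msmall}, apply it to
$P_{>L}w$. For the remaining part use \eqref{mtrivial}, \eqref{Rbounds} and the
Cauchy--Schwarz bound $\|P_{\leq L}f\|_{L^\infty}\lesssim L\|f\|_{H^{s_c}}$.
\end{proof}

\subsection{Smoothing in a negative Sobolev space}
For $k\in\Z^d$ put
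\[
\psi_\pm(n,k)=|k\mp n|^2\pm|n|^2,\qquad
A_\pm(k)=\max_{\mu\in\Z}\#\{n\in\Z^d:|n|\leq N,\ \psi_\pm(n,k)=\mu\}.
\]

\begin{lem}[Lattice counting]\label{count}
For every $\epsilon>0$,
\[
\sum_{|k|\leq N}\frac{A_+(k)}{\langle k\rangle^{d-1}}
+\sum_{0<|k|\leq N}\frac{A_-(k)}{\langle k\rangle^{d-1}}
\lesssim_\epsilon N^{d-1+\epsilon}.
\]
\end{lem}

\begin{proof}
In both counts we fix $n_3,\dots,n_d$, in $O(N^{d-2})$ ways, and count the pairs
$(n_1,n_2)$.

Since $2\psi_+=|2n-k|^2+|k|^2$, the equation $\psi_+=\mu$ prescribes the integer
$(2n_1-k_1)^2+(2n_2-k_2)^2\leq9N^2$. Such an integer is a sum of two squares in
$O(N^\epsilon)$ ways \cite[Theorem 338]{HW}. So $A_+(k)\lesssim N^{d-2+\epsilon}$,
and it remains to note that $\sum_{|k|\leq N}\langle k\rangle^{1-d}\lesssim N$.

In the second sum we may assume $(k_1,k_2)\neq0$, by symmetry. Write
$(k_1,k_2)=j\xi$, where $j\geq1$ and $\xi\in\Z^2$ is primitive. Since
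$\psi_-=2k\cdot n+|k|^2$, the pair $(n_1,n_2)$ lies on a line perpendicular to
$\xi$. The lattice points on this line are $|\xi|\leq N$ apart, so
$A_-(k)\lesssim N^{d-1}/|\xi|$. Also
$\sum_{k_3,\dots,k_d}\langle k\rangle^{1-d}\lesssim(j|\xi|)^{-1}$. The second sum
is therefore
\[
\lesssim N^{d-1}\sum_{1\leq j\leq N}\ \sum_{\xi\in\Z^2,\ 0<|\xi|\leq N}
\frac1{j|\xi|^2}\lesssim N^{d-1}\log^2(2N).\qedhere
\]
\end{proof}

\begin{lem}[Smoothing estimate]\label{smoothing}
For all $N$ and all $y\in Y^0(J)$,
\[
\|z_Ny\|_{L^2(J;H^{-\sigma})}+\|\Pi(\overline{z_N}\,y)\|_{L^2(J;H^{-\sigma})}
\lesssim RN^{-\gamma}\|y\|_{Y^0(J)}.
\]
\end{lem}

\begin{proof}
Let $\|f\|_{L^2}=1$, and let $G$ be either $G_+=z_NS(t)f$ or
$G_-=\Pi(\overline{z_N}S(t)f)$, for $t\in[0,2\pi]$. By \eqref{R},
\begin{equation}\label{G1}
\|G\|_{L^\infty_tL^2_x}\leq RN^{-\sigma}.
\end{equation}
We claim that half a derivative is gained in a weaker norm:
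\begin{equation}\label{G2}
\|G\|_{L^2_tH_x^{-(d-1)/2}}\lesssim RN^{-\sigma-\frac{1-\epsilon}2}.
\end{equation}
For $P_{>N}G$ this follows from \eqref{G1}. Let $|k|\leq N$, with $k\neq0$ in the
case of $G_-$. Then
\[
\widehat{G_\pm(t)}(k)=\sum_{\mu\in\Z}e^{-it\mu}
\sum_{|n|\leq N,\ \psi_\pm(n,k)=\mu}c_n\widehat f(k\mp n),
\]
where $c_n$ is $\widehat{P_N\phi^\omega}(n)$ or its conjugate. By \eqref{R},
$|c_n|\lesssim RN^{-\sigma-d/2}$. Plancherel's theorem in $t$ and Cauchy--Schwarz
in the inner sum give
\[
\int_0^{2\pi}|\widehat{G_\pm(t)}(k)|^2\,dt\lesssim R^2N^{-2\sigma-d}A_\pm(k).
\]
Multiply by $\langle k\rangle^{1-d}$ and sum in $k$ by Lemma \ref{count}. This
proves \eqref{G2}.

Now set $p=(d-1)/\sigma$. Since $\sigma<s_c$, we have $p>2$. H\"older's
inequality in $k$, with \eqref{G1} and \eqref{G2}, yields
\[
\|G\|_{L^p_tH^{-\sigma}_x}
\leq\|G\|_{L^\infty_tL^2_x}^{1-\frac2p}\|G\|_{L^2_tH_x^{-(d-1)/2}}^{\frac2p}
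\lesssim RN^{-\sigma-\frac{1-\epsilon}p}.
\]
As $\sigma+\frac1p=\frac d{d-1}\sigma>\gamma$, this is $O(RN^{-\gamma})$ for small
$\epsilon$. Proposition \ref{transfer} lets us replace $S(t)f$ by $y$, and
$L^p(J)\subset L^2(J)$.
\end{proof}

\section{Estimates for the nonlinear term}

Both estimates of this section rest on one identity. If $h=b-a$, then
\begin{equation}\label{identity}
\N(b)-\N(a)=h\,\Pi\big(|a|^2+|b|^2\big)+\overline h\,ab
-(a+b)\operatorname{Re}\int_{\T^d}h\,\overline{(a+b)}\,dx.
\end{equation}
Indeed, $|b|^2b-|a|^2a=h(|a|^2+|b|^2)+\overline h\,ab$, while
\[
2b\|b\|_{L^2}^2-2a\|a\|_{L^2}^2
=h\big(\|a\|_{L^2}^2+\|b\|_{L^2}^2\big)+(a+b)\big(\|b\|_{L^2}^2-\|a\|_{L^2}^2\big).
\]

\begin{prop}[Difference estimate]\label{difference}
If $a,b\in L^3(J\times\T^d)$ and $b-a\in Y^0(J)$, then
\[
\|\I_J(\N(b)-\N(a))\|_{X^0(J)}\lesssim\big(\m_J(a)+\m_J(b)\big)^2\|b-a\|_{Y^0(J)}.
\]
\end{prop}

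\begin{proof}
Let $e=|a|+|b|$. By \eqref{identity} and Cauchy--Schwarz,
\[
\Big|\int_J\int_{\T^d}(\N(b)-\N(a))\overline y\,dx\,dt\Big|
\lesssim\|eh\|_{L^2_{t,x}}\|ey\|_{L^2_{t,x}}
+\|e\|_{L^2_{t,x}}^2\|h\|_{L^\infty_tL^2_x}\|y\|_{L^\infty_tL^2_x}.
\]
By \eqref{mtrivial} and \eqref{embed}, both terms are
$O(\m_J(e)^2\|h\|_{Y^0(J)}\|y\|_{Y^0(J)})$. Apply Proposition \ref{dual}.
\end{proof}

Let $I=[0,\delta]$ with $\delta\leq1$, and set $\theta=(s-s_c)/4$. Taking
$L=\delta^{-1/4}$ in \eqref{msmall} gives
\begin{equation}\label{mdelta}
\m_I(P_{\leq M}z+w)\lesssim\delta^\theta R\qquad
\text{whenever }\|w\|_{X^s(I)}\leq1\text{ and }M\leq\infty.
\end{equation}

\begin{prop}[Nonlinear estimate]\label{nonlinear}
If $\|w\|_{X^s(I)}\leq1$, then
\[
\|\I\N(z+w)\|_{X^s(I)}\lesssim\delta^\theta R^3.
\]
\end{prop}

\begin{proof}
All space-time norms are taken over $I$. Let $\A$ be the family of functions
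$P_{\leq M}z+P_{\leq M'}w$ with $M,M'\in2^\Z\cup\{\infty\}$. It is preserved by
$P_{\leq K}$ for each $K\in2^\Z$. By \eqref{mdelta}, \eqref{Rbounds} and
\eqref{embed},
\begin{equation}\label{family}
\m_I(a)\lesssim\delta^\theta R,\qquad\|a\|_{Y^\sigma}\lesssim R\qquad(a\in\A).
\end{equation}

\noindent\textbf{Step 1: products.} For $a,b\in\A$ we claim that
\begin{equation}\label{product}
\|ab\|_{L^2_tH^\sigma_x}+\|a\overline b\|_{L^2_tH^\sigma_x}\lesssim\delta^\theta R^2.
\end{equation}
The projection $P_K$ annihilates $P_{\leq K/4}a\cdot P_{\leq K/4}b$. Hence
\[
\|P_K(ab)\|_{L^2_{t,x}}\leq\m_I(b)\|P_{>K/4}a\|_{Y^0}
+\m_I(P_{\leq K/4}a)\|P_{>K/4}b\|_{Y^0},
\]
and the same bound holds for $a\overline b$. Since $\sigma>0$, we have
$\sum_KK^{2\sigma}\|P_{>K/4}a\|_{Y^0}^2\lesssim\|a\|_{Y^\sigma}^2$, and likewise
for $b$. Now \eqref{product} follows from \eqref{family}.

\medskip
\noindent\textbf{Step 2: one dyadic increment.} Let $v=z+w$ and
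\[
F_N=\N(P_{\leq N}v)-\N(P_{\leq N/2}v).
\]
We add the blocks $w_N$ and $z_N$ one at a time. Put $a=P_{\leq N/2}v+w_N$ and
$b=a+z_N=P_{\leq N}v$. Both belong to $\A$, as does $P_{\leq N/2}v$. Proposition
\ref{difference} and \eqref{family} give
\[
\|\I(\N(a)-\N(P_{\leq N/2}v))\|_{X^0}\lesssim\delta^{2\theta}R^2\|w_N\|_{X^0}.
\]
For the other increment, use \eqref{identity} with $h=z_N$ and test against $y$
with $\|y\|_{Y^0}\leq1$. Moving $\Pi$ onto the product $z_N\overline y$, we obtain
\begin{align*}
\Big|\int_I\int_{\T^d}(\N(b)-\N(a))\overline y\,dx\,dt\Big|
&\leq\|\Pi(\overline{z_N}\,y)\|_{L^2_tH^{-\sigma}_x}
\big\||a|^2+|b|^2\big\|_{L^2_tH^\sigma_x}
+\|z_Ny\|_{L^2_tH^{-\sigma}_x}\|ab\|_{L^2_tH^\sigma_x}\\
&\quad+\delta\sup_{t\in I}\|z_N\|_{L^2_x}\|P_N(a+b)\|_{L^2_x}
\|a+b\|_{L^2_x}\|y\|_{L^2_x}.
\end{align*}
The first two terms are $O(\delta^\theta R^3N^{-\gamma})$, by Lemma
\ref{smoothing} and \eqref{product}. The last is $O(\delta R^3N^{-2\sigma})$, by
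\eqref{R} and \eqref{family}, and $2\sigma>\gamma$. Thus Proposition \ref{dual}
gives
\begin{equation}\label{increment}
\|\I F_N\|_{X^0}\lesssim\delta^\theta R^3\big(\|w_N\|_{X^0}+N^{-\gamma}\big).
\end{equation}

\noindent\textbf{Step 3: summation.} We have $P_{\leq N}v\to v$ in $Y^0$. By
Proposition \ref{difference} and \eqref{family}, it follows that
$\I\N(v)=\sum_N\I F_N$ in $X^0$. The frequencies of $F_N$ lie in $\{|n|\leq3N\}$,
so \eqref{increment} implies
\[
K^s\|P_K\I\N(v)\|_{X^0}\lesssim\delta^\theta R^3
\sum_{N\geq K/8}\Big(\frac KN\Big)^s\big(N^s\|w_N\|_{X^0}+N^{s-\gamma}\big).
\]
Take the $\ell^2$ norm in $K$. Since $0<s<\gamma$, Young's inequality completes
the proof.
\end{proof}

\section{Proof of Theorem \ref{remainder}}

Let $\Omega_\delta=\{R\leq\delta^{-\theta/4}\}$ and $r=\theta/4$. For small
$\delta$, Lemma \ref{tail} gives
\[
\PP(\Omega_\delta^c)\leq\exp(-c\,\delta^{-\theta/2})<\exp(-\delta^{-r}).
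\]
Fix $\omega\in\Omega_\delta$ and $I=[0,\delta]$. Then $z$ is bounded, by
\eqref{Rbounds}.

\medskip
\noindent\textbf{Existence.} Let $B$ be the closed unit ball of $X^s(I)$, with
the metric of $X^0(I)$. It is complete, because $\|\cdot\|_{X^s(I)}$ is the
supremum of the seminorms $\|P_{\leq L}\cdot\|_{X^s(I)}$, each of which is
continuous on $X^0(I)$. Define $\Phi(w)=-i\rho\,\I\N(z+w)$. For $w,w'\in B$,
Propositions \ref{nonlinear} and \ref{difference} and the bound \eqref{mdelta}
give
\[
\|\Phi(w)\|_{X^s(I)}\lesssim\delta^{\theta/4},\qquad
\|\Phi(w)-\Phi(w')\|_{X^0(I)}\lesssim\delta^{3\theta/2}\|w-w'\|_{X^0(I)}.
\]
So for small $\delta$ the map $\Phi$ is a contraction of $B$, and its fixed point
$w$ solves \eqref{fixed}. The Fourier coefficients of $w$ are continuous in time,
and $P_{\leq L}w\to w$ in $X^s(I)\subset L^\infty(I;H^s)$. Hence
$w\in C(I;H^s)$.

\medskip
\noindent\textbf{Uniqueness.} Let $w,w'\in X^{s_c}(I)$ be solutions of
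\eqref{fixed}, of any size. If they agree at the left endpoint of an interval
$J\subset I$, then $w-w'=-i\rho\,\I_J(\N(z+w)-\N(z+w'))$ on $J$. By Proposition
\ref{difference},
\[
\|w-w'\|_{X^0(J)}\leq C\big(\m_J(z+w)+\m_J(z+w')\big)^2\|w-w'\|_{X^0(J)}.
\]
In \eqref{msmall}, first choose $L$ so large that $P_{>L}w$ and $P_{>L}w'$ are
small in $X^{s_c}(I)$, and then take $|J|$ small. This gives $\tau>0$ such that
the factor on the right is at most $\frac12$ for every $J\subset I$ with
$|J|\leq\tau$. Thus $w=w'$ on $J$. Starting from $w(0)=w'(0)=0$, we cover $I$ in
finitely many steps.

\medskip
\noindent\textbf{The endpoint $s=s_c$.} The inequality on the right of
\eqref{range} is strict, so we may apply what we have proved with some $s'>s_c$.
The resulting solution lies in $X^{s_c}(I)\cap C(I;H^{s_c})$, and we have shown
that it is unique in $X^{s_c}(I)$. This proves Theorem \ref{remainder}, and with
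it Theorem \ref{main}.\qed

\end{document}
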